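\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\JBP}{J^{\mathrm{BP}}}
\newcommand{\smin}{\hat s_{\min}}
\newcommand{\ABP}{\textsc{ABP}}
\newcommand{\CBP}{\textsc{CBP}}

\title{A short proof of group fairness guarantees\\ in dynamic refugee assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
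\maketitle

\begin{abstract}
An algorithm that places refugees so as to maximize total employment may serve some groups poorly, and small groups are the hardest to protect. Freund, Lykouris, Paulson, Sturt and Weng showed that their Conservative Bid Price Control approximately meets an ex-post requirement for every group and loses a vanishing amount of average employment, uniformly over arrival distributions. We give a short proof of this theorem that uses only first and second moments. The algorithm and its parameters are unchanged, and one hypothesis is weakened. A symmetry argument handles the capacity constraints for groups of all sizes at once, and the Efron--Stein inequality controls the requirements. Their distribution-dependent theorem for Amplified Bid Price Control follows along the way.
\end{abstract}

\section{Introduction}

A refugee's chance of finding work depends on where in the host country they are placed, and predictions of this chance can guide placement \cite{BFH18}. The resulting problem is an online one. Cases arrive one at a time, each must be placed immediately, and every location has a quota. A policy with a high overall employment rate can still do badly for a particular nationality or age bracket.

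Freund, Lykouris, Paulson, Sturt and Weng \cite{FLP25} address this by giving each group a minimum average score, computed in hindsight from the realized arrivals. Their first algorithm, \textsc{Amplified Bid Price Control} (\ABP), meets these requirements asymptotically for each fixed arrival distribution. Their main theorem concerns a second algorithm, \textsc{Conservative Bid Price Control} (\CBP), which meets them \emph{uniformly} over distributions. It therefore covers groups that have only a few members however long the horizon is.

Why is uniformity difficult? A small group obeys no law of large numbers, and its average can be ruined by one member who arrives after the best locations have filled. The proof in \cite{FLP25} overcomes this with more than twenty lemmas. They include a refinement of McDiarmid's inequality, confidence bounds on future scores, and several case distinctions on the size of a group.

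\subsection{Our contributions}

We prove both theorems (Theorems~\ref{thm:abp} and~\ref{thm:cbp}) from six short lemmas, using no result of \cite{FLP25}. Three observations account for the savings.

\paragraph{Capacities.} By symmetry, the expected fraction of a group that arrives in the last $\Delta$ of $T$ periods is at most $\Delta/T$, whatever the size of the group. Once we know that no location overflows before those periods, we may ignore capacities altogether (Lemma~\ref{lem:cap}).

\paragraph{Group size.} Without capacities, \CBP{} gives every case at least the score that \ABP{} gives it. It thus inherits the guarantee of \ABP, which is good for large groups. A group with fewer members than the algorithm's logarithmic buffer receives only best locations, and so has no regret. Every group is covered by one of these two bounds (Lemma~\ref{lem:all}). We never need to show that the algorithm's confidence bounds are valid.

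\paragraph{Sensitivity.} One application of the Efron--Stein inequality bounds the variance of a group's requirement, and it absorbs the exceptional sample paths that the sensitivity assumption allows (Lemma~\ref{lem:var}).

\paragraph{Scope.} The theorem for \CBP{} in \cite{FLP25} assumes that the sensitivity parameter satisfies $T\delta(T)^{2.6}\to\infty$. We need only $\ln(1/\delta(T))=o(T)$. Both theorems are limit statements, and we prove them in full. The intermediate lemmas of \cite{FLP25} also state finite-horizon bounds with failure probability $O(\delta)$, which we do not reprove. Appendix~\ref{app:rate}, on which nothing else depends, shows that our method still yields a square-root rate in probability.

\subsection{Related work}

\paragraph{Refugee resettlement and fairness.} The model, the algorithms and the theorems are due to \cite{FLP25}, whose proof is the only earlier one we know. We keep their device of a run with unlimited capacities, and their insight that very small groups are served greedily. Other recent work on online placement treats post-allocation service \cite{BLM24} and ex-ante individual fairness \cite{EFL26}.

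\paragraph{Methodological connections.} Lemma~\ref{lem:prices} is the optimality argument for bid prices of Talluri and van Ryzin \cite{TvR98}, as adapted to group constraints in \cite{FLP25}. Lemma~\ref{lem:greedy} counts fallback decisions by looking at the last one. This idea comes from conservative bandits \cite{WSLS16} and is also used in \cite{FLP25}; we carry it out in expectation with one martingale. Deriving variance bounds from stability through the Efron--Stein inequality is standard in learning theory \cite{RMP05}, and \cite{LCSB25} does so with increments that depend on random group counts.

\section{Model}

We recall the setting of \cite{FLP25}.

\subsection{The dynamic refugee assignment problem}

There are $M$ locations, $G$ groups and $T$ cases. Location $j$ has capacity $s_j=\hat s_jT$, and the capacities suffice to place all cases. The numbers $M$, $G$ and $\hat s_j$ are constants, with $\smin=\min_j\hat s_j>0$. The features $\omega=(\theta_1,\dots,\theta_T)$ of the cases are i.i.d.\ with known law $\cP$. The feature $\theta_t$ determines a group $g(t)$ and a score $w_{t,j}\in[0,1]$ at each location $j$. Case $t$ is placed irrevocably before case $t+1$ is seen.

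The law $\cP$ lies in a class $\cC$ of distributions with continuous scores under which every group has probability $p_g>0$. As in \cite{FLP25}, continuity is taken to mean that ties in the bid-price rule \eqref{eq:bp} have probability zero. We write $N_g$ for the number of cases in group $g$ and $n_g=p_gT$ for its mean. The average score that an algorithm gives to group $g$ is $\alpha_g$, with $\alpha_g=0$ if $N_g=0$.

\subsection{Requirements and vanishing regret}

A \emph{fairness rule} specifies a measurable requirement $O_g(\omega)\in[0,1]$ for each group. Let $Q_g=N_gO_g$. The benchmark $O^\star(\omega)$, also assumed measurable, is the largest average score of a fractional assignment that respects the capacities and gives each group $g$ a total score of at least $Q_g$. The global, ex-post group, and maximum regrets of an algorithm that places case $t$ at $J(t)$ are
\[
\R=\E O^\star-\frac1T\sum_{t=1}^Tw_{t,J(t)},\qquad
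\R_g=O_g-\alpha_g,\qquad
\R^{\max}=\max\Big(\R,\ \max_g\R_g\Big).
\]
Fix a sequence of rules $\{\cF(T)\}$, one per horizon. An algorithm has \emph{distribution-dependent vanishing regret} if $\Pr\{\R^{\max}>\xi\}\to0$ as $T\to\infty$ for all $\xi>0$ and $\cP\in\cC$. It has \emph{distribution-independent vanishing regret} if
\[
\lim_{T\to\infty}\ \sup_{\cP\in\cC}\ \Pr\{\R^{\max}>\xi\}=0\qquad\text{for all }\xi>0.
\]

\section{Properties of Fairness Rules}

The guarantees involve three properties from \cite{FLP25}. Let $m_t=\max_jw_{t,j}$ be the best score of case $t$, and let $\bar m_g=\E[m_1\mid g(1)=g]$.

\begin{definition}
A rule is \emph{ex-post feasible} if, for every $\omega$, some fractional assignment respects the capacities and gives every group $g$ an average score of at least $O_g(\omega)$. In particular, $O_g=0$ when $N_g=0$.
\end{definition}

\begin{definition}\label{def:sens}
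A rule is \emph{$(\chi,\delta)$-sensitive} for $\cP$ if there is an event $\cB$ with $\Pr\{\cB\}\ge1-\delta/T$ and the following property. Whenever $\omega,\omega'\in\cB$ differ in one case, every group satisfies $|Q_g(\omega)-Q_g(\omega')|\le\chi$. If that case belongs to $g$ in neither path, the bound improves to $\sqrt{p_g}\,\chi$.
\end{definition}

\begin{definition}
A rule has \emph{slackness} $\varepsilon$ for $\cP$ if $\varepsilon_g:=\bar m_g-\E O_g\ge\varepsilon$ for every $g$.
\end{definition}

Throughout, the rule is ex-post feasible and $(\chi,\delta)$-sensitive with $\chi\ge1$. Sensitivity enters only through the next lemma (proof in Appendix~\ref{app:var}).

\begin{lemma}\label{lem:var}
Every group satisfies $\Var(O_g)\le\delta+12\chi^2/n_g$.
\end{lemma}

The corresponding step in \cite[Appendix E.7]{FLP25} extends $Q_g$ from $\cB$ to a Lipschitz function on all paths, following \cite{Com15}. Such an extension needs a Lipschitz bound for all pairs in $\cB$, which does not follow from a bound on neighboring pairs when $\cB$ is arbitrary. The proof of Lemma~\ref{lem:var} compares neighbors only.

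\section{Distribution-Dependent Vanishing Regret}

\subsection{Amplified Bid Price Control}

For $\mu\in\mathbb R^M$ and $\lambda\in\mathbb R^G$, define
\[
L(\mu,\lambda)=\frac1T\Big(\sum_{t=1}^T\max_j\big((1+\lambda_{g(t)})w_{t,j}-\mu_j\big)+\sum_j\mu_js_j-\sum_g\lambda_gQ_g\Big).
\]
Both algorithms begin by choosing a minimizer $(\mu^\star,\lambda^\star)$ of $\E L$ over $\mu,\lambda\ge0$. Their definition presupposes that one exists, and any minimizer will do. For case $t$, \ABP{} proposes the location
\begin{equation}\label{eq:bp}
\JBP(t)=\arg\max_j\big((1+\lambda^\star_{g(t)})w_{t,j}-\mu_j^\star\big).
\end{equation}
The case goes there if there is room, and otherwise to any location that has room. The bid-price scores $b_t=w_{t,\JBP(t)}$ are i.i.d., and we set $\bar b_g=\E[b_1\mid g(1)=g]$.

\subsection{Performance guarantee}

\begin{theorem}[{\cite[Section 4]{FLP25}}]\label{thm:abp}
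Suppose that, for each $\cP\in\cC$, the rules $\cF(T)$ are ex-post feasible and $(\chi(\cP),\delta(T))$-sensitive, where $\chi(\cP)\ge1$ and $\delta(T)\to0$. Then \ABP{} has distribution-dependent vanishing regret.
\end{theorem}

The proof rests on three lemmas, which are proved in Appendices~\ref{app:prices}--\ref{app:cap}. The first says that bid prices behave well in expectation.

\begin{lemma}\label{lem:prices}
For all $j$ and $g$,
\[
\Pr\{\JBP(1)=j\}\le\hat s_j,\qquad \bar b_g\ge\E O_g-n_g^{-1/2},\qquad \E b_1\ge\E O^\star.
\]
\end{lemma}

We state the other two so that they also serve in Section~\ref{sec:cbp}. Consider any algorithm that, at each step, proposes either $\JBP(t)$ or a location with score $m_t$, and overrides the proposal only if that location is full. Call a step of the second kind \emph{greedy}. The \emph{uncapacitated run} executes the algorithm on the same arrivals, with the same parameters, but accepts every proposal. In this run, let $x_t$ be the score of case $t$ and $K$ the number of greedy steps. Hats mark the group averages and regrets of this run, measured against the original benchmarks. Note that $x_t\ge b_t$ always, and that $K=0$ for \ABP.

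\begin{lemma}\label{lem:free}
The uncapacitated run satisfies $\E\,\hR^+\le T^{-1/2}$ and, for every group, $\E\,\hR_g^+\le\sqrt\delta+6\chi/\sqrt{n_g}$.
\end{lemma}

The last lemma restores the capacities, at a cost that does not involve the group sizes.

\begin{lemma}\label{lem:cap}
For every $\xi>0$ and integer $1\le\Delta\le T$,
\[
\Pr\{\R^{\max}>2\xi\}\le\Pr\{\hR^{\max}>\xi\}+\frac{(G+1)\Delta}{\xi T}+\frac{\E K+\sqrt T}{\smin\Delta}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:abp}]
Fix $\cP$. Then $n_g\to\infty$ for every group, so $\Pr\{\hR^{\max}>\xi\}\to0$ by Lemma~\ref{lem:free} and Markov's inequality. Apply Lemma~\ref{lem:cap} with $K=0$ and $\Delta=\lceil T^{3/4}\rceil$.
\end{proof}

\section{Distribution-Independent Vanishing Regret}\label{sec:cbp}

\subsection{Conservative Bid Price Control}

Assume now that the rule has slackness $\varepsilon>0$. The parameters of \CBP{} in \cite{FLP25}, with $\ell$ standing for their $\ln(1/\beta)$, are
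\begin{gather*}
\ell=\frac14\ln\frac{12(M+G)T}{\delta},\qquad
\gamma_g=\min\Big(1-\E O_g,\ 16\chi\sqrt{2\ell/n_g}\Big),\\
\bar O_g=\E O_g+\gamma_g,\qquad
\Psi_g=\begin{cases}-\ell/\varepsilon_g&\text{if }\gamma_g\le\varepsilon_g/2,\\-T&\text{otherwise.}\end{cases}
\end{gather*}
The algorithm tracks the surplus $V_g[t]$ of each group: the sum, over its cases up to time $t$, of the assigned score minus $\bar O_g$. When case $t$ belongs to $g$, it proposes $\JBP(t)$ if
\begin{equation}\label{eq:test}
V_g[t-1]\ \ge\ H_g:=\bar O_g+6\ell-\Psi_g,
\end{equation}
and takes a greedy step otherwise. Inequality \eqref{eq:test} is the predict-to-meet condition of \cite{FLP25}, rearranged. A proposal of a full location is overridden as in \ABP.

\subsection{Performance guarantee}

\begin{theorem}[{cf.\ \cite[Section 5]{FLP25}}]\label{thm:cbp}
Let $\chi\ge1$ and $\varepsilon>0$ be constants, and let $\delta(T)>0$ satisfy $\delta(T)\to0$ and $\ln(1/\delta(T))=o(T)$. Suppose that, for all $\cP\in\cC$, each rule $\cF(T)$ is ex-post feasible, is $(\chi,\delta(T))$-sensitive, and has slackness $\varepsilon$. Then \CBP{} has distribution-independent vanishing regret.
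\end{theorem}

The hypothesis $T\delta(T)^{2.6}\to\infty$ of \cite{FLP25} gives $\ln(1/\delta(T))=O(\ln T)$, so Theorem~\ref{thm:cbp} contains their theorem. We may assume $T\ge3$ and $\delta\le1$, so that $\ell\ge1$. From here on, $V_g$ refers to the uncapacitated run. By Lemma~\ref{lem:cap}, it suffices to show that this run has small regret and few greedy steps.

\paragraph{Ex-post group regret.} The buffer $6\ell$ removes the group size from Lemma~\ref{lem:free}.

\begin{lemma}\label{lem:all}
Under \CBP, every group satisfies $\E\,\hR_g^+\le\sqrt\delta+(6\chi^2/\ell)^{1/3}$.
\end{lemma}

\begin{proof}
Each case adds at most $1$ to $V_g$. If $N_g\le6\ell$, then at every arrival of the group we have $V_g[t-1]\le N_g-1<6\ell\le H_g$, so all its cases get their best scores. No fractional assignment gives the group more, so ex-post feasibility yields $\hR_g\le0$. Since $\hR_g\le1$ always,
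\[
\E\,\hR_g^+\le\Pr\{N_g>6\ell\}\le\frac{n_g}{6\ell}.
\]
Combining this with Lemma~\ref{lem:free} and $\min(u,v)\le u^{2/3}v^{1/3}$ gives
\[
\E\,\hR_g^+\le\sqrt\delta+\min\Big(\frac{6\chi}{\sqrt{n_g}},\ \frac{n_g}{6\ell}\Big)\le\sqrt\delta+\Big(\frac{6\chi^2}{\ell}\Big)^{1/3}.\qedhere
\]
\end{proof}

\paragraph{Greedy steps.} By slackness, greedy steps push the surplus upward on average, and they are taken only while it is below the threshold. This limits their number (proof in Appendix~\ref{app:greedy}).

\begin{lemma}\label{lem:greedy}
Under \CBP, $\E K\le 18G\ell/\varepsilon^2+52\chi\sqrt{G\ell T}/\varepsilon$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cbp}]
Lemmas~\ref{lem:free}, \ref{lem:all} and~\ref{lem:greedy} give
\begin{align*}
\E(\hR^{\max})^+&\le\eta:=T^{-1/2}+G\sqrt\delta+G(6\chi^2/\ell)^{1/3},\\
\E K+\sqrt T&\le\kappa:=\sqrt T+18G\ell/\varepsilon^2+52\chi\sqrt{G\ell T}/\varepsilon.
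\end{align*}
The hypotheses imply $\delta\to0$, $\ell\to\infty$ and $\ell/T\to0$. Hence $\eta\to0$ and $\kappa/T\to0$. Take $\Delta=\lceil\sqrt{\kappa T}\rceil$, which is at most $T$ for large $T$. By Lemma~\ref{lem:cap} and Markov's inequality,
\[
\Pr\{\R^{\max}>2\xi\}\le\frac\eta\xi+\frac{(G+1)\Delta}{\xi T}+\frac{\kappa}{\smin\Delta}.
\]
The right-hand side does not depend on $\cP$ and tends to zero.
\end{proof}

\section{Conclusions}

The uniform guarantee for \CBP{} comes from a threshold that is large enough to keep small groups greedy, and small enough that greedy steps use little capacity. Our analysis suggests two directions for further work.
\begin{itemize}
\item The symmetry argument uses only that the group labels are exchangeable, so it may be useful in random-order models.
\item With overlapping groups, a question raised in \cite{FLP25}, the symmetry argument still applies to each group. The design of the greedy steps and the bound on their number would have to be revisited.
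\end{itemize}

\appendix

\section{Proofs of the Remaining Lemmas}

The textbook facts used here are stated in Appendix~\ref{app:facts}.

\subsection{Variance of the requirement (Lemma~\ref{lem:var})}\label{app:var}

\begin{proof}
Fix $g$ and $t$, and drop the subscript $g$. Let $\omega'$ be $\omega$ with $\theta_t$ replaced by an independent copy $\theta_t'$, and mark quantities evaluated at $\omega'$ with a prime. The identity $N(O-O')=Q-Q'+(N'-N)O'$ and its mirror image give
\begin{equation}\label{eq:ratio}
\max(N,N')\,|O-O'|\le|Q-Q'|+|N-N'|.
\end{equation}
Let $X\sim\mathrm{Bin}(T-1,p)$ count the members of the group among the other $T-1$ cases. Suppose that $\omega,\omega'\in\cB$.
\begin{itemize}
\item If $\theta_t$ or $\theta'_t$ is in the group, then $\max(N,N')=X+1$. By \eqref{eq:ratio}, $|O-O'|\le(\chi+1)/(X+1)\le2\chi/(X+1)$.
\item Otherwise $N=N'=X$, and $|O-O'|\le2\chi\sqrt p/(X+1)$. This follows from \eqref{eq:ratio} if $X\ge1$, and from $O=O'=0$ if $X=0$.
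\end{itemize}
The first alternative has probability at most $2p$ and is independent of $X$. The event that $\omega$ or $\omega'$ lies outside $\cB$ has probability at most $2\delta/T$, and on it $|O-O'|\le1$. Fact~\ref{fact:bin} gives $\E(X+1)^{-2}\le2/(pT)^2$, so
\[
\E(O-O')^2\le\frac{2\delta}{T}+4\chi^2(2p+p)\,\frac{2}{(pT)^2}=\frac2T\Big(\delta+\frac{12\chi^2}{pT}\Big).
\]
Sum over $t$ and apply Fact~\ref{fact:es}.
\end{proof}

\subsection{Bid prices in expectation (Lemma~\ref{lem:prices})}\label{app:prices}

\begin{proof}
Let $D=\E L$. The maximum in $L$ is Lipschitz in $(\mu,\lambda)$ with a deterministic constant, and at $(\mu^\star,\lambda^\star)$ it almost surely has a unique maximizer. By dominated convergence, the partial derivatives of $D$ at this point exist and equal
\[
\partial_{\mu_j}D=\hat s_j-\Pr\{\JBP(1)=j\},\qquad \partial_{\lambda_g}D=p_g\bar b_g-\E Q_g/T.
\]
At a minimizer over the nonnegative orthant, each partial derivative is nonnegative, and it vanishes if its coordinate is positive. Nonnegativity gives the first claim. It also gives the second, because $O_g\in[0,1]$ and $\Var N_g\le n_g$:
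\[
\bar b_g\ge\frac{\E[N_gO_g]}{n_g}\ge\E O_g-\frac{\E|N_g-n_g|}{n_g}\ge\E O_g-n_g^{-1/2}.
\]
Substituting the maximizer $\JBP(t)$ into $L$ shows that
\[
D(\mu^\star,\lambda^\star)=\E b_1+\sum_j\mu_j^\star\,\partial_{\mu_j}D+\sum_g\lambda_g^\star\,\partial_{\lambda_g}D=\E b_1.
\]
Finally, take an assignment attaining $O^\star$ and add to its total score the slacks of the capacity and group constraints, weighted by $\mu^\star$ and $\lambda^\star$. The result is at least $TO^\star$ and at most $TL(\mu^\star,\lambda^\star)$. Taking expectations gives $\E O^\star\le\E b_1$.
\end{proof}

\subsection{Regret of the uncapacitated run (Lemma~\ref{lem:free})}\label{app:free}

\begin{proof}
By Lemma~\ref{lem:prices} and $x_t\ge b_t$, we have $\hR\le\E b_1-\frac1T\sum_tb_t$. The right-hand side has second moment at most $1/T$, which proves the first bound.

If $N_g=0$, then $\hR_g=0$. Otherwise let $A_g$ be the average of $b_t$ over the group. Then $\hat\alpha_g\ge A_g$, and Lemma~\ref{lem:prices} gives
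\[
\hR_g^+\le|O_g-\E O_g|+n_g^{-1/2}+|A_g-\bar b_g|.
\]
Given all the group labels, $A_g$ is an average of $N_g$ independent variables in $[0,1]$ with mean $\bar b_g$. By Fact~\ref{fact:bin},
\[
\E\big[(A_g-\bar b_g)^2\,\ind{N_g\ge1}\big]\le\E\frac{2}{N_g+1}\le\frac2{n_g}.
\]
Lemma~\ref{lem:var} and Cauchy--Schwarz now give
\[
\E\,\hR_g^+\le\sqrt\delta+\frac{\sqrt{12}\,\chi+1+\sqrt2}{\sqrt{n_g}}\le\sqrt\delta+\frac{6\chi}{\sqrt{n_g}}.\qedhere
\]
\end{proof}

\subsection{Restoring the capacities (Lemma~\ref{lem:cap})}\label{app:cap}

\begin{proof}
Let $\mathcal S$ be the event that the uncapacitated run sends at most $s_j$ of the first $T-\Delta$ cases to each location $j$. Let $Y_j$ count the $t\le T-\Delta$ with $\JBP(t)=j$. These counts are binomial, with $\E Y_j\le\hat s_j(T-\Delta)$ by Lemma~\ref{lem:prices}. Moreover,
\[
\E\max_j|Y_j-\E Y_j|\le\Big(\sum_j\Var Y_j\Big)^{1/2}\le\Big(\sum_j\E Y_j\Big)^{1/2}\le\sqrt T.
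\]
If $\mathcal S$ fails, then $K+Y_j>\hat s_jT$ for some $j$, and so $K+\max_j|Y_j-\E Y_j|>\smin\Delta$. Markov's inequality gives
\[
\Pr\{\mathcal S^c\}\le\frac{\E K+\sqrt T}{\smin\Delta}.
\]

On $\mathcal S$, induction on $t$ shows that no proposal is overridden in the first $T-\Delta$ periods and that the two runs agree there. Let $F_g$ be the fraction of group $g$ that arrives later, with $F_g=0$ if the group is empty. Since scores lie in $[0,1]$,
\[
\R^{\max}\le\hR^{\max}+\frac\Delta T+\sum_gF_g\qquad\text{on }\mathcal S.
\]
The $T$ variables $\ind{g(t)=g}/\max(N_g,1)$ are identically distributed and sum to at most $1$. As $F_g$ is the sum of $\Delta$ of them, $\E F_g\le\Delta/T$. Hence $\Delta/T+\sum_gF_g$ exceeds $\xi$ with probability at most $(G+1)\Delta/(\xi T)$. A union bound completes the proof.
\end{proof}

\subsection{Number of greedy steps (Lemma~\ref{lem:greedy})}\label{app:greedy}

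\begin{proof}
Let $K_g$ count the greedy steps of group $g$. We claim that
\begin{equation}\label{eq:Kg}
\frac\varepsilon2\,\E K_g\le\frac{9\ell}{\varepsilon}+n_g\gamma_g+3\sqrt{n_g}.
\end{equation}
If $\gamma_g>\varepsilon_g/2$, this follows from $\E K_g\le n_g$. So assume $\gamma_g\le\varepsilon_g/2$. Since $\varepsilon\le1\le\ell$, we have $H_g+1\le2+6\ell+\ell/\varepsilon\le9\ell/\varepsilon$.

Set $y_t=\bar m_g$ if $V_g[t-1]<H_g$, and $y_t=\bar b_g$ otherwise. Thus $y_t$ is determined by the first $t-1$ cases, and it is the mean of $x_t$ given those cases and $g(t)=g$. It follows that
\[
Z_t=\sum_{\tau\le t}\ind{g(\tau)=g}(x_\tau-y_\tau)
\]
is a martingale with $\E Z_T^2\le n_g$. By Fact~\ref{fact:doob}, $Z^*=\max_t|Z_t|$ satisfies $\E Z^*\le2\sqrt{n_g}$.

At a greedy step of the group, $y_\tau-\bar O_g=\varepsilon_g-\gamma_g\ge\varepsilon/2$. At its other steps, $y_\tau-\bar O_g\ge-\gamma_g-n_g^{-1/2}$ by Lemma~\ref{lem:prices}. If $\sigma$ is the time of its last greedy step, then $V_g[\sigma]<H_g+1$, and therefore
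\[
\frac{9\ell}{\varepsilon}\ge V_g[\sigma]=Z_\sigma+\sum_{\tau\le\sigma:\,g(\tau)=g}(y_\tau-\bar O_g)\ge-Z^*+\frac\varepsilon2K_g-N_g\big(\gamma_g+n_g^{-1/2}\big).
\]
The inequality between the two ends is trivial when $K_g=0$. Taking expectations proves \eqref{eq:Kg}.

By the definition of $\gamma_g$, we have $n_g\gamma_g+3\sqrt{n_g}\le26\chi\sqrt{\ell n_g}$. Sum \eqref{eq:Kg} over the groups and use $\sum_g\sqrt{n_g}\le\sqrt{GT}$.
\end{proof}

\section{A Rate of Convergence (Complement to Theorem~\ref{thm:cbp})}\label{app:rate}

The bound in Lemma~\ref{lem:all} decays slowly. To get a rate, we replace it with the argument of \cite{FLP25} that the greedy scores after the last bid-price step cannot use up the surplus. Lemmas~\ref{lem:cap} and~\ref{lem:greedy} are reused as they stand.

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:cbp}, \CBP{} satisfies $\sup_{\cP\in\cC}\Pr\{\R^{\max}>2\xi_T\}\to0$ whenever $\xi_T/(\sqrt{\ell/T}+\sqrt{\delta(T)})\to\infty$.
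\end{proposition}

For example, if the rules are sensitive with $\delta(T)=1/T$, the maximum regret is at most of order $\sqrt{(\ln T)/T}$ in probability, uniformly over $\cC$.

\begin{proof}
Write $\xi=\xi_T$. We may assume $\xi\le1$, since $\R^{\max}\le1$. We first show that $\hat\alpha_g\ge\min(O_g,\bar O_g)$ with probability at least $1-e^{-4\ell}$. If no case of the group passes test \eqref{eq:test}, then $\hat\alpha_g\ge O_g$ by ex-post feasibility. This always happens when $\gamma_g>\varepsilon_g/2$, because then $H_g>T$.

So assume $\gamma_g\le\varepsilon_g/2$, and condition on all the group labels. Let $S_k$ be the sum of $m_t-\bar O_g$ over the last $k$ members of the group. The summands are independent, have mean at least $\varepsilon_g/2$, and lie in an interval of length $1$. By Fact~\ref{fact:exp}, $\min_kS_k\ge-\ell/\varepsilon_g$ with probability at least $1-e^{-4\ell}$. On this event, let $t$ be the last case of the group that passes the test, if there is one. Then $V_g[t]\ge H_g-\bar O_g\ge\ell/\varepsilon_g$. All later members are served greedily, so $V_g[T]=V_g[t]+S_k\ge0$ for some $k$. This means that $\hat\alpha_g\ge\bar O_g$.

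Next, $O_g>\bar O_g+\xi$ is impossible if $\gamma_g=1-\E O_g$. Otherwise $\gamma_g^2=512\chi^2\ell/n_g$, and by Lemma~\ref{lem:var} and Chebyshev's inequality this event has probability at most
\[
\frac{\delta+12\chi^2/n_g}{(\xi+\gamma_g)^2}\le\frac{\delta}{\xi^2}+\frac1\ell.
\]
Together with the global bound in Lemma~\ref{lem:free}, we obtain
\[
\Pr\{\hR^{\max}>\xi\}\le\frac1{\xi\sqrt T}+G\Big(e^{-4\ell}+\frac\delta{\xi^2}+\frac1\ell\Big)\to0.
\]
Finally, put $r=\sqrt{\ell/T}$. Lemma~\ref{lem:greedy} gives $\E K+\sqrt T=O(rT)$ uniformly in $\cP$. With $\Delta=\lceil T\sqrt{r\xi}\rceil$, the last two terms in Lemma~\ref{lem:cap} are $O(\sqrt{r/\xi})$, which tends to zero.
\end{proof}

\section{Standard inequalities}\label{app:facts}

\begin{fact}[Efron--Stein {\cite[Theorem 3.1]{BLM13}}]\label{fact:es}
Let $\omega$ have $T$ independent coordinates, and let $\omega^{(t)}$ be $\omega$ with coordinate $t$ replaced by an independent copy. If $f(\omega)$ is square integrable, then $\Var f(\omega)\le\frac12\sum_{t=1}^T\E\big(f(\omega)-f(\omega^{(t)})\big)^2$.
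\end{fact}

\begin{fact}[Doob {\cite[Section 4.4]{Dur19}}]\label{fact:doob}
A square-integrable martingale satisfies $\E\max_{t\le T}Z_t^2\le4\,\E Z_T^2$.
\end{fact}

\begin{fact}\label{fact:bin}
If $X\sim\mathrm{Bin}(k,p)$ with $p>0$, then
\[
\E\frac1{X+1}\le\frac1{(k+1)p},\qquad
\E\frac1{(X+1)^2}\le\E\frac2{(X+1)(X+2)}\le\frac2{(k+1)(k+2)p^2}.
\]
\end{fact}
\noindent To see this, apply $\frac1{i+1}\binom ki=\frac1{k+1}\binom{k+1}{i+1}$ once or twice, and bound the resulting sum of binomial probabilities by $1$.

\medskip
The last fact is needed only in Appendix~\ref{app:rate}.

\begin{fact}\label{fact:exp}
Let $S_0=0,S_1,S_2,\dots$ be the partial sums of independent variables, each with mean at least $a>0$ and with values in an interval of length $1$. Then $\Pr\{\inf_kS_k<-u\}\le e^{-8au}$ for all $u>0$.
\end{fact}
\noindent Indeed, Hoeffding's lemma \cite[Lemma 2.2]{BLM13} gives $\E e^{-8aY}\le e^{-8a^2+(8a)^2/8}=1$ for each summand $Y$. So $e^{-8aS_k}$ is a nonnegative supermartingale that starts at $1$, and it reaches $e^{8au}$ with probability at most $e^{-8au}$.

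\end{document}
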